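\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\U}{\mathscr U}
\newcommand{\PP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\II}{\mathbb I}
\newcommand{\RR}{\mathbf R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Extensions of strict polynomial functors as unstable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hai's functor, from strict polynomial functors of degree $d$ over $\mathbb F_p$ to unstable modules, is fully faithful by a theorem of Nguyen The Cuong. We show that it is injective on all Ext-groups, and we find the first cohomological degree in which it is not surjective. This degree is $5$ if $2\le d\le p+1$, it is $3$ if $p+2\le d\le 2p+1$, and it is $1$ if $d\ge 2p+2$. We also extend the comparison to functors of different degrees.
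\end{abstract}

\section{Introduction}

Let $p$ be a prime and $k=\mathbb F_p$. Unstable modules over the Steenrod algebra and representations of Schur algebras both give rise to objects of the category $\F$ of functors from finite dimensional $k$-vector spaces to $k$-vector spaces. On the category $\U$ of unstable modules, Henn, Lannes and Schwartz \cite{HLS93} constructed an exact functor $f:\U\to\F$. The category $\PP=\bigoplus_d\PP_d$ of strict polynomial functors \cite{FS97} has a forgetful functor to $\F$. Hai \cite{Hai10} lifted it along $f$ to an exact functor
\[
\bar m:\PP\to\U,\qquad G\mapsto G(L),
\]
where $L=F(1)$ is the free unstable module on a generator $u$ of degree one.

Nguyen The Cuong \cite{Cuo14} proved that the restriction $\bar m_d$ of $\bar m$ to $\PP_d$ is fully faithful. He also pointed out two limitations. The functor $\bar m$ is not full on the whole of $\PP$, and for $p=d=2$ it does not preserve the self-extensions of the Frobenius twist in degrees $2^n-2$, $n\ge3$. Our main theorem gives the exact range in which $\bar m_d$ preserves extensions.

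\begin{thm}\label{main}
For $d\ge2$ put
\[
\rho(d)=\begin{cases}
5&\text{if } 2\le d\le p+1,\\
3&\text{if } p+2\le d\le 2p+1,\\
1&\text{if } d\ge 2p+2.
\end{cases}
\]
For all $E,G\in\PP_d$, the map
$\Ext^i_{\PP_d}(E,G)\to\Ext^i_{\U}(\bar m_dE,\bar m_dG)$
is injective for every $i$ and bijective for $i<\rho(d)$. There exist $E,G\in\PP_d$ for which it is not surjective in degree $i=\rho(d)$.
\end{thm}

For $d\le1$ both sides vanish when $i>0$. Hence \emph{the essential image of $\bar m_d$ is closed under extensions if and only if $d\le 2p+1$.}

The hypothesis that $E$ and $G$ have the same degree can be removed. Let $I^{(s)}$ be the $s$-th Frobenius twist and put $\II=\bigoplus_{s\ge0}I^{(s)}$. Each $I^{(s)}(L)$ is a submodule of $L$. The sum $\II(L)\to L$ of the inclusions induces a comparison map
\[
c^i_{E,G}:\Ext^i_\PP(E,G\circ\II)\longrightarrow\Ext^i_\U(\bar mE,\bar mG),
\]
which is the map of Theorem \ref{main} when $E,G\in\PP_d$.

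\begin{thm}\label{all}
For all $E,G\in\PP$, the map $c^i_{E,G}$ is injective for every $i$, and $c^0_{E,G}$ is an isomorphism
\[
\Hom_\PP(E,G\circ\II)\cong\Hom_\U(\bar mE,\bar mG).
\]
For $d\geq 1$, the least $i$ such that $c^i_{E,G}$ fails to be surjective for some $E\in\PP$ and $G\in\PP_d$ is
\[
2p+1\ \text{ if } d=1,\qquad 5\ \text{ if } 2\le d\le p,\qquad 3\ \text{ if } p<d<2p,\qquad 1\ \text{ if } d\ge2p.
\]
\end{thm}

In large degree the comparison thus fails already for $\Ext^1$. The next result says exactly which targets are responsible. We write $A^{(1)}$ for $A\circ I^{(1)}$.

\begin{thm}\label{crit}
For $G\in\PP_d$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The map $c^1_{E,G}$ is bijective for every $E\in\PP$.
\item[(b)] $\Hom_\PP(\Gamma^{q(1)}\otimes A,G)=0$ for all $q\ge2$ and all $A\in\PP$.
\item[(c)] $G$ has a finite filtration each of whose quotients embeds in a functor $\Lambda^{b(1)}\otimes I^{\otimes a}$.
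\end{enumerate}
\end{thm}

An example shows where the number $2p+2$ comes from. Let $\Phi L\subset L$ be the submodule generated by $u^p$. Since $L/\Phi L$ is one dimensional, there is an exact sequence
\begin{equation}\label{theta}
0\to\Gamma^2(\Phi L)\to\Phi L\otimes L\to\Lambda^2(L)\to0.
\end{equation}
It does not split: the operation $\mathscr P^1$ kills $u^p\wedge u$, but not its only lift $u^p\otimes u$. The two ends come from functors of degrees $2p$ and $2$. The nonzero morphism $\Gamma^p(L)\to L$ lowers the degree of the functor by $p-1$. Tensoring with two copies of it brings both ends to the same degree, namely $2p+2$.

Our proofs do not use the theorem of \cite{Cuo14}. They rest on Lannes' functor $T$ and on the computations of Franjou, Lannes and Schwartz \cite{FLS94}. The idea of dividing a resolution of $L$ into a reduced part and a nilpotent part, with cohomology given by \cite{FLS94}, appears in \cite{Cuo15} for $p=2$. That paper also shows that $\Ext^5_\U(L\otimes L,L)\cong\mathbb F_2$, which is the non-vanishing in Theorem \ref{all} for $p=2$, $d=1$. The step taken here is to apply this division to every factor of a tensor product. It turns out that a K\"unneth formula holds until two nilpotent parts meet. Injectivity is deduced from the comparison theorem of \cite{FFSS99}, by a change of fields of the kind used there and in \cite{DT21}.

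We do not compute the cokernel of the comparison map beyond the stated ranges. We do show, in Proposition \ref{every}, that for each $i\ge1$ the map of Theorem \ref{main} fails to be surjective for all large $d$.

\subsection*{Organization of the article}

Section 2 collects the known results that we use about unstable modules and about $\F$. Section 3 defines the comparison map and proves its injectivity. Section 4 reduces Theorems \ref{main} and \ref{all} to a key lemma on tensor products of Frobenius twists, which is proved in Section 5. Section 6 contains the proofs of Theorem \ref{crit} and Proposition \ref{every}.

\section{Unstable modules and Lannes' functor}

We keep the conventions of \cite{Hai10,Cuo14}. Thus $\U$ is the category of unstable modules over the algebra of reduced powers $\mathscr P^i$, where $\mathscr P^i$ has degree $i(p-1)$. For $p=2$ this is the usual category. For odd $p$ it is the category of evenly graded unstable modules, with degrees halved. The grading of a module is called its \emph{internal degree}.

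The module $L$ has basis $u^{p^j}$, $j\ge0$, and $\Phi^rL$ is the span of the $u^{p^j}$ with $j\ge r$. The projective module $F(n)$, which represents $M\mapsto M^n$, is isomorphic to $\Gamma^n(L)=(L^{\otimes n})^{\mathfrak S_n}$ \cite[Section 1.6]{Sch94}. We write $\Sigma^nk$ for $k$ placed in internal degree $n$.

The letters $V,W$ denote finite dimensional vector spaces, and $W^\sharp$ is the dual of $W$. Let $H_W=S^*(W^\sharp)$, with $W^\sharp$ in degree one, and let $T_W$ be the left adjoint of $-\otimes H_W$.

\begin{thm}[Lannes \cite{Lan92}; see also \cite{Sch94,Hem19}]\label{lannes}
The functor $T_W$ is exact, and the canonical map $T_W(M\otimes M')\to T_WM\otimes T_WM'$ is an isomorphism.
\end{thm}

One has $T_0M=M$ and $T_WL=L\oplus W$, with $W$ in degree zero. The unit of the adjunction sends $u$ to $u\otimes1+\sum_j w_j\otimes w_j^\sharp$, where $(w_j)$ is a basis of $W$. The functor $f$ is given by $f(M)(W)=(T_WM)^0$. Its right adjoint $m$ sends the injective functor $I_W=k^{\Hom(-,W)}$ to the injective module $H_W$.

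Let $I$ be the functor $W\mapsto W$. For a sequence $\lambda$ of natural numbers, with sum $|\lambda|$, put $\Gamma^\lambda=\bigotimes_j\Gamma^{\lambda_j}$. The second statement below is a case of Pirashvili's vanishing lemma.

\begin{thm}[\cite{FLS94}]\label{fls}
\begin{enumerate}
\item A polynomial functor in $\F$ with finite dimensional values has a projective resolution by finite sums of functors $k[\Hom(W,-)]$, and an injective resolution by finite sums of functors $I_W$.
\item If $\lambda$ has at least two nonzero parts, then $\Ext^*_\F(\Gamma^\lambda,I)=0$.
\item $\Ext^i_\F(\Gamma^n,I)$ is $k$ if $n=p^s$ and $2p^s$ divides $i$. It is zero otherwise.
\end{enumerate}
\end{thm}

\section{Strict polynomial functors and the comparison map}

We use the following facts from \cite{FS97,FFSS99}. Objects of $\PP$ have finite length. The functors $\Gamma^{n,V}=\Gamma^n(V^\sharp\otimes-)$ form a family of projective generators of $\PP_n$, and $\Hom_\PP(\Gamma^{n,V},G)=G(V)$ for $G\in\PP_n$. A basis of $V$ splits $\Gamma^{n,V}$ into the $\Gamma^\lambda$ with $\lambda\in\mathbb N^{\dim V}$ and $|\lambda|=n$. The \emph{weights} of $G$ are the $\lambda$ such that $\Hom_\PP(\Gamma^\lambda,G)\neq0$.

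For $\mu\in\mathbb N^t$, let $G_\mu(U)$ be the summand of $G(U\oplus k^t)$ of weight $\mu$ for the diagonal torus of $GL_t$. The sum-diagonal adjunction gives
\begin{equation}\label{adj}
\Hom_\PP(A\otimes\Gamma^\mu,G)\cong\Hom_\PP(A,G_\mu),\qquad
\Hom_\PP(G,A\otimes I^{\otimes a})\cong\Hom_\PP(G_{(1^a)},A).
\end{equation}

A strict polynomial functor $G$ can be evaluated on any unstable module $M$, by applying $G$ to the total Steenrod power of $M$. The functor $G\mapsto G(M)$ is exact and symmetric monoidal. Exact symmetric monoidal functors on $\PP$, and monoidal transformations between them, are determined by their values on $I$; see \cite[Lemma 3 and Theorem 5]{Tou26} for a general account. So evaluation is compatible with composition of functors, and it commutes with $T_W$ and with $f$. In particular $T_W(G(L))=G(L\oplus W)$, and $f\bar m$ is the forgetful functor. We also have $I^{(r)}(L)=\Phi^rL$.

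Put $\II_s=\bigoplus_{j<s}I^{(j)}$. The component $(G\circ\II)_n$ of degree $n$ equals $(G\circ\II_s)_n$ as soon as $p^s>n$, so it belongs to $\PP_n$. If $G\in\PP_d$, it is zero for $n<d$ and equal to $G$ for $n=d$. For $E\in\PP_n$, the notation $\Ext^i_\PP(E,G\circ\II)$ means $\Ext^i_{\PP_n}(E,(G\circ\II)_n)$. Let $\sigma:\bigoplus_s\Phi^sL\to L$ be the sum of the inclusions, and define
\[
c^i_{E,G}(x)=G(\sigma)_*\,\bar m(x).
\]

We need the following consequence of base change, of the injectivity of the Frobenius twist on Ext-groups, and of the strong comparison theorem. For a finite extension $K$ of $k$, let $\F_K$ be the analogue of $\F$ over $K$, and let $A_K$ be the base change of $A\in\PP$.

\begin{thm}[{\cite[Section 1 and Theorem 3.10]{FFSS99}}]\label{ffss}
If $E,A\in\PP_n$ and $|K|\ge n$, the map $\Ext^*_\PP(E,A)\to\Ext^*_{\F_K}(E_K,A_K)$, $x\mapsto x_K$, is injective.
\end{thm}

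\begin{pro}\label{inj}
The composite $f\circ c^i_{E,G}:\Ext^i_\PP(E,G\circ\II)\to\Ext^i_\F(E,G)$ is injective. Hence so is $c^i_{E,G}$.
\end{pro}

\begin{proof}
We may assume $E\in\PP_n$. Choose $s\geq1$ with $p^s>n$, and put $K=\mathbb F_{p^s}$ and $A=(G\circ\II_s)_n$. The map $f(\sigma)$ restricts to $\nabla:\II_s\to I$, $w^{(j)}\mapsto w$. For $x\in\Ext^i_\PP(E,A)$, the class $y=fc(x)$ is therefore obtained by viewing $x$ in $\F$ and pushing it forward along $A\subset G\circ\II_s\xrightarrow{G(\nabla)}G$.

Define an exact functor $\beta:\F\to\F_K$ by $\beta(Y)(U)=K\otimes_kY(U)$. For $Y\in\PP$ we have $\beta(Y)(U)=Y_K(K\otimes_kU)$. There is a natural decomposition $K\otimes_kU=\bigoplus_{j<s}U_j$, where $1\otimes a$ acts on $U_j$ as $a^{p^j}\otimes1$. Let $\iota:U\cong U_0\subset K\otimes_kU$. The maps $Y_K(\iota):Y_K\to\beta(Y)$ are natural in $Y\in\PP$. It follows that $E_K(\iota)^*\beta(y)$ is the pushforward of $x_K$ along
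\begin{equation}\label{split}
A_K(U)\subset G_K\Big(\bigoplus_{j<s}U^{(j)}\Big)\xrightarrow{G_K(\phi)}G_K(K\otimes_kU).
\end{equation}
Here the $j$-th component of $\phi$ is $\iota^{(j)}$ followed by the isomorphism $(a\otimes v)^{(j)}\mapsto a^{p^j}\otimes v$. It maps $U^{(j)}$ isomorphically onto $U_j$. So $\phi$ is an isomorphism, and \eqref{split} is a split monomorphism in $\F_K$. If $y=0$ we get $x_K=0$, and then $x=0$ by Theorem \ref{ffss}.
\end{proof}

\section{Reduction to twisted tensor powers}

For an unstable module $M$ and a vector space $V$, put
\[
R^i(M)=\bigoplus_{n\geq0} R^i(M)_n,\qquad R^i(M)_n=\Ext^i_\U(\Gamma^{n,V}(L),M).
\]
We call $n$ the \emph{level}. The space $V$ is omitted from the notation. A vanishing statement is meant for all $V$, and a non-vanishing statement for some $V$. For $G\in\PP$ we abbreviate $R^i(G(L))$ to $R^i(G)$. The maps $c^0$ with source $\Gamma^{n,V}$ assemble into
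\[
\gamma_G:G(\II(V))\to R^0(G),
\]
where $V^{(s)}\subset\II(V)$ has level $p^s$.

\begin{lem}\label{edge}
Let $e\geq1$, and suppose that $\gamma_G$ is bijective in level $n$ for all $V$. Then $c^i_{E,G}$ is bijective for all $E\in\PP_n$ and all $i<e$ if and only if $R^i(G)_n=0$ for $0<i<e$.
\end{lem}

\begin{proof}
For necessity take $E=\Gamma^{n,V}$. Conversely, resolve $E$ by finite sums $E_a$ of functors $\Gamma^{n,V}$. Since $\bar m$ is exact, there is a spectral sequence
\[
\Ext^b_\U(E_a(L),G(L))\Longrightarrow\Ext^{a+b}_\U(E(L),G(L)).
\]
Its row $b=0$ is the complex $\Hom_\PP(E_\bullet,G\circ\II)$, the corresponding edge map is $c_{E,G}$, and the rows $0<b<e$ vanish.
\end{proof}

A \emph{twisted tensor power} is a functor $I^{(r_1)}\otimes\cdots\otimes I^{(r_t)}$ with $t\ge0$ and $r_l\ge0$. The next lemma is a weak form of Steinberg's tensor product theorem. It uses two standard facts \cite{Jan03}. First, $A\mapsto A^{(1)}$ is fully faithful. Second, a functor $Y$ all of whose weights are divisible by $p$ has the form $A^{(1)}$. Indeed, the Lie algebra of $GL_N$ then acts trivially on $Y(k^N)$, so that the action of $GL_N$ factors through the Frobenius morphism.

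\begin{lem}\label{twist}
Let $0\ne G\in\PP_d$, and let $a$ be maximal with $G_{(1^a)}\neq0$. Then $G_{(1^a)}\cong A^{(1)}$ for some $A$. Consequently every simple functor embeds in a twisted tensor power.
\end{lem}

\begin{proof}
The functor $Y=G_{(1^a)}$ satisfies $Y_{(1)}=0$. If $p\nmid j$, then $\Gamma^j$ is a summand of $\Gamma^{j-1}\otimes I$. By \eqref{adj}, no weight of $Y$ has a part prime to $p$, so $Y\cong A^{(1)}$.

We show by induction on $d$ that $G$ has a nonzero map to a twisted tensor power. This is clear for $d=0$. For $d>0$ the degree of $A$ is less than $d$, so there is a nonzero map from $A$ to a twisted tensor power $B$. By \eqref{adj} it yields a nonzero map $G\to B^{(1)}\otimes I^{\otimes a}$.
\end{proof}

\begin{lem}\label{dev}
Fix $d$, $n$ and $e\ge1$. Suppose that, for every twisted tensor power $G$ of degree $d$, the map $\gamma_G$ is bijective in level $n$ and $R^i(G)_n=0$ for $0<i<e$. Then the same holds for every $G\in\PP_d$.
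\end{lem}

\begin{proof}
Choose a projective resolution $P$ of $\Gamma^{n,V}(L)$. Let $D(G)$ be the cone of the map $(G\circ\II)_n(V)\to\Hom_\U(P,G(L))$ given by $\gamma_G$. Then $D$ is an exact functor from $\PP_d$ to complexes concentrated in degrees $\ge-1$. We must show that $H^iD=0$ for $i<e$, and we argue by induction on $i$. If $H^{i-1}D=0$, then $H^iD$ is left exact. It vanishes on twisted tensor powers, hence on simple functors by Lemma \ref{twist}, hence on all functors.
\end{proof}

We can now state the key lemma. Powers of $p$ include $p^0=1$.

\begin{lem}\label{key}
Let $B$ be a twisted tensor power of degree $d$.
\begin{enumerate}
\item The map $\gamma_B$ is bijective.
\item If $B$ is $I$ or $I^{(1)}$, then $R^i(B)=0$ for $0<i\le2p$, and $R^{2p+1}(B)\ne0$.
\item Let $B=(I^{(1)})^{\otimes b}\otimes I^{\otimes(t-b)}$ with $t\ge2$ and $b\in\{0,1,2\}$, and put $e=5-2b$. Then $R^i(B)=0$ for $0<i<e$, and $R^e(B)_t\neq0$. If $b>0$, then $R^e(B)_n\ne0$ exactly when $n-2$ is a sum of $t-2$ powers of $p$.
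\item $R^i(B)_d=0$ if $d\le p+1$ and $0<i<5$, and also if $d\le2p+1$ and $0<i<3$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{all}]
Injectivity is Proposition \ref{inj}. By Lemmas \ref{dev} and \ref{edge}, part (1) implies that $c^0$ is always bijective, and part (4) then gives the range of Theorem \ref{main}.

For sharpness it suffices to find $B\in\PP_d$ with $R^{\rho(d)}(B)_d\neq0$, since $\Gamma^{d,V}$ is projective in $\PP_d$. Part (3) provides the following examples:
\[
\begin{array}{lll}
d\ge2:& B=I^{\otimes d},& e=5,\quad d=t;\\
d\ge p+2:& B=I^{(1)}\otimes I^{\otimes(d-p)},& e=3,\quad d-2=p+(t-3)\cdot1;\\
d\ge2p+2:& B=I^{(1)}\otimes I^{(1)}\otimes I^{\otimes(d-2p)},& e=1,\quad d-2=p+p+(t-4)\cdot1.
\end{array}
\]

Finally, for $d<2p$ the only twisted tensor powers of degree $d$ are $I^{\otimes d}$ and, if $d\geq p$, the functor $I^{(1)}\otimes I^{\otimes(d-p)}$. So parts (2) and (3), applied in all levels, give the ranges of Theorem \ref{all} and their sharpness.
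\end{proof}

\section{Proof of the key lemma}

\subsection{Cup products}

Complexes of unstable modules are cochain complexes, bounded below. Choose projective resolutions $P_n$ of the modules $\Gamma^{n,V}(L)$. For a complex $A$ put
\[
\RR(A)=\bigoplus_n\Hom^\bullet_\U(P_n,A),\qquad R^i(A)=H^i\RR(A).
\]
The comultiplication $\Gamma^{n,V}\to\bigoplus_{a+b=n}\Gamma^{a,V}\otimes\Gamma^{b,V}$ lifts to chain maps $P_n\to\bigoplus P_a\otimes P_b$. These define a cup product, which adds levels and is associative and commutative up to homotopy. Set
\[
C(A_1,\dots,A_t)=\operatorname{Cone}\big(\RR(A_1)\otimes\cdots\otimes\RR(A_t)\to\RR(A_1\otimes\cdots\otimes A_t)\big).
\]
In each variable, the functor $C$ is exact, commutes with shifts and preserves quasi-isomorphisms. On modules, it takes values in complexes concentrated in degrees $\ge-1$. Truncating the $A_l$ therefore gives two properties.
\begin{enumerate}
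\item[(C1)] If $H^jA_l=0$ for $j<a_l$, and $a=\sum a_l$, then $H^iC(A_1,\dots,A_t)=0$ for $i<a-1$, and
\[
H^{a-1}C(A_1,\dots,A_t)\cong H^{-1}C(H^{a_1}A_1,\dots,H^{a_t}A_t).
\]
\item[(C2)] If $H^iC(A_1,A_2)$ is nonzero in level $n$, then $C(H^{j_1}A_1,H^{j_2}A_2)$ has nonzero cohomology in level $n$ for some $j_1,j_2$ with $j_1+j_2\le i+1$.
\end{enumerate}

\begin{lem}\label{finite}
For every module $M$ we have $R^i(M)_n=0$ if $i>0$ and $n\le1$. If $M$ vanishes in internal degrees $>h$, then $R^*(M)_n=0$ for $n>h$, and $R^*(M)_h$ is $S^h(V)\otimes M^h$, placed in cohomological degree zero.
\end{lem}

\begin{proof}
The module $\Gamma^{n,V}(L)$ is projective for $n\le1$. In general it vanishes below internal degree $n$, and equals $\Gamma^n(V^\sharp)$ in degree $n$. So it has a projective resolution whose term of index zero vanishes in internal degrees $<n$, and whose other terms vanish in internal degrees $\le n$. The remaining assertions follow.
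\end{proof}

Thus $R^*(\Sigma k)=V$, in level $1$, and $R^*(\Sigma^2k)=S^2V$, in level $2$. The cup product is the multiplication $V\otimes V\to S^2V$. Hence
\begin{equation}\label{defect}
H^*C(\Sigma k,\Sigma k)\cong\Lambda^2V,\quad\text{in cohomological degree $-1$ and level $2$.}
\end{equation}

\begin{lem}\label{kun}
If each term of the complex $A'$ is a finite sum of modules $H_W$, then $C(A,A')$ is acyclic for every complex $A$.
\end{lem}

\begin{proof}
By truncation and (C1), we may assume that $A$ is a module and $A'=H_W$. Let $M=\Gamma^{n,V}(L)$, and let $\eta:M\to T_WM\otimes H_W$ be the unit. As both adjoint functors are exact, $x\mapsto\eta^*(x\otimes H_W)$ is an isomorphism
\begin{equation}\label{Tadj}
\Ext^*_\U(T_WM,A)\cong\Ext^*_\U(M,A\otimes H_W).
\end{equation}
We have
\[
T_WM=\Gamma^{n,V}(L\oplus W)=\bigoplus_{a+b=n}\Gamma^{a,V}(L)\otimes\Gamma^{b,V}(W).
\]
By the formula for the unit of $L$, the map $\eta$ is the comultiplication followed by the maps $\mathrm{id}\otimes\eta_b$. Here $\eta_b:\Gamma^{b,V}(L)\to\Gamma^{b,V}(W)\otimes H_W$ is the component of the unit corresponding to $(T_W\Gamma^{b,V}(L))^0$.

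Taking $A=k$ in \eqref{Tadj} shows that $\eta_b$ identifies $R^*(H_W)_b$ with $\Gamma^{b,V}(W)^\sharp$, in cohomological degree zero. For general $A$, the isomorphism \eqref{Tadj} is then precisely the cup product
$\bigoplus_{a+b=n}R^*(A)_a\otimes R^*(H_W)_b\to R^*(A\otimes H_W)_n$.
\end{proof}

\subsection{The modules $\Phi^rL$}

Resolve $I$ in $\F$ by finite sums of functors $I_W$, and apply $m$. We obtain a complex $Q$ whose terms are finite sums of modules $H_W$. By adjunction,
\[
(H^jQ)^n=\Ext^j_\F(\Gamma^n,I),\qquad \Ext^j_\U(\Gamma^\lambda(L),Q)=\Ext^j_\F(\Gamma^\lambda,I).
\]
The unit $L\to mf(L)=H^0Q$ is injective because $L$ embeds in $H_k$. Theorem \ref{fls} now gives:
\begin{itemize}
\item $H^0Q=L$, and $H^jQ=0$ for odd $j$;
\item $H^{2j}Q=\Sigma k$ for $0<j<p$, and $H^{2p}Q$ has top internal degree $p$;
\item $R^1(Q)=0$, and $R^0(Q)_n$ has dimension $\dim V$ if $n$ is a power of $p$, and is zero otherwise.
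\end{itemize}
Factor the map $\Phi^rL\to Q$ as a quasi-isomorphism $\Phi^rL\to X_r$ followed by a surjection, for instance with $X_r=\Phi^rL\oplus\operatorname{Cone}(\mathrm{id}_Q)[-1]$. We get an exact sequence of complexes
\[
0\to N_r\to X_r\to Q\to0,
\]
with $H^1N_r=L/\Phi^rL$ and $H^{j+1}N_r=H^jQ$ for $j\ge1$. The cohomology of $N_r$ lies in odd degrees. It starts in degree $3$ if $r=0$, and in degree $1$ if $r>0$. Moreover
\begin{equation}\label{bottom}
H^3N_0=\Sigma k=H^1N_1.
\end{equation}

\begin{lem}\label{one}
The map $\gamma_{I^{(r)}}$ is bijective for every $r$. If $r\le1$, then $R^i(I^{(r)})=0$ for $0<i\le2p$, and $R^{2p+1}(I^{(r)})\ne0$. If $r\ge2$, then $R^1(I^{(r)})\neq0$, and for $0<i\le2p$ the space $R^i(I^{(r)})$ lies in levels $n$ with $2\le n\le p^{r-1}$.
\end{lem}

\begin{proof}
A nonzero element of $V^{(s)}$ defines a surjection $\Gamma^{p^s,V}\to I^{(s)}$. So $\gamma_I$ sends it to a morphism whose image is exactly $\Phi^sL$. Thus $\gamma_I:\II(V)\to R^0(L)=R^0(Q)$ is injective, and it is bijective by counting dimensions. The morphism just described lands in $\Phi^rL$ if and only if $s\ge r$. This proves the first assertion.

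Now split $\Gamma^{n,V}$ into functors $\Gamma^\lambda$. If $\lambda$ has at most one nonzero part, $\Gamma^\lambda(L)$ is projective. Otherwise $|\lambda|\ge2$, and Theorem \ref{fls}(2) gives
\[
\Ext^i_\U(\Gamma^\lambda(L),\Phi^rL)\cong\Ext^i_\U(\Gamma^\lambda(L),N_r).
\]
By Lemma \ref{finite}, the cohomology modules of $N_r$ that are equal to $\Sigma k$ contribute nothing to the right hand side. For $i\le2p$ this group is therefore $\Ext^{i-1}_\U(\Gamma^\lambda(L),L/\Phi^rL)$. It vanishes if $r\le1$ or if $|\lambda|>p^{r-1}$. It is nonzero if $r\ge2$, $i=1$ and $\lambda=(p^{r-1}-1,1)$. For $r\le1$ and $i=2p+1$ the group is $\Hom_\U(\Gamma^\lambda(L),H^{2p}Q)$, which is nonzero for $\lambda=(p-1,1)$.
\end{proof}

\subsection{Tensor products}\label{tens}

\begin{proof}[Proof of Lemma \ref{key}]
Let $B=I^{(r_1)}\otimes\cdots\otimes I^{(r_t)}$. The case $t=0$ follows from Lemma \ref{finite}, and part (2) is contained in Lemma \ref{one}. For $t\geq1$ put $K_B=\bigotimes_l\RR(X_{r_l})$ and $C_B=C(X_{r_1},\dots,X_{r_t})$. There is a long exact sequence
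\begin{equation}\label{les}
\cdots\to H^{i-1}C_B\to H^iK_B\to R^i(B)\to H^iC_B\to H^{i+1}K_B\to\cdots
\end{equation}
Since $H^*K_B=\bigotimes_lR^*(I^{(r_l)})$, Lemma \ref{one} shows that
\begin{equation}\label{Kvan}
H^iK_B=0\quad\text{for }1\le i\le4,\text{ provided that all }r_l\le1.
\end{equation}

Let $C_B^{(s)}\subset C_B$ be the sum of the subcomplexes obtained by replacing $s$ of the arguments $X_{r_l}$ by $N_{r_l}$. As $C$ is exact in each variable,
\[
C_B^{(s)}/C_B^{(s+1)}=\bigoplus_{S\subset\{1,\dots,t\},\ |S|=s}C_S,
\]
where $C_S$ is the value of $C$ on the arguments $N_{r_l}$ for $l\in S$ and $Q$ for $l\notin S$. By Lemma \ref{kun}, the complex $C_S$ is acyclic for $|S|\le1$, and for $|S|\geq2$ there is a quasi-isomorphism
\begin{equation}\label{CS}
C_S\simeq C(N_{r_l}:l\in S)\otimes\RR(Q)^{\otimes(t-|S|)}.
\end{equation}
Put $a_l=3$ if $r_l=0$ and $a_l=1$ otherwise, and let $a_S=\sum_{l\in S}a_l$. By (C1),
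\begin{equation}\label{conn}
H^iC_S=0\quad\text{for }i<a_S-1.
\end{equation}

\smallskip\noindent\emph{Part (1).} If $|S|\ge2$ then $a_S\ge2$. So $H^{-1}C_B=H^0C_B=0$, and the cup product $\bigotimes_lR^0(I^{(r_l)})\to R^0(B)$ is bijective. The Yoneda isomorphisms for the $\Gamma^{n,V}$ are compatible with cup products, so $\gamma_B$ is the composite of this map with $\bigotimes_l\gamma_{I^{(r_l)}}$. We conclude by Lemma \ref{one}.

\smallskip\noindent\emph{Part (3).} The least value of $a_S-1$ for $|S|=2$ is $e$, whereas $a_S-1\ge e+3$ for $|S|\ge3$. Hence $H^iC_B=0$ for $i<e$, and $H^eC_B$ is the direct sum of the $H^eC_S$ over the pairs $S$ with $a_S=e+1$. For each such pair, \eqref{CS}, (C1), \eqref{bottom} and \eqref{defect} give
\[
H^eC_S\cong\Lambda^2V\otimes\II(V)^{\otimes(t-2)}.
\]
This space is nonzero in level $n$ exactly when $n-2$ is a sum of $t-2$ powers of $p$.

By \eqref{les} and \eqref{Kvan}, $R^i(B)=0$ for $0<i<e$, and $R^e(B)\cong H^eC_B$ if $b>0$. Suppose that $b=0$. The space $R^*(I)$ is zero in level $0$, and in level $1$ it lies in cohomological degree zero. So $H^6K_B$ vanishes in level $t$, and $R^5(B)_t$ maps onto the nonzero space $(H^5C_B)_t$.

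\smallskip\noindent\emph{Part (4).} In view of (2) and (3), only the following cases remain.

\emph{(i) $B=I^{(1)}\otimes I$ and $i=3,4$.} Here $C_B\simeq C(N_1,N_0)$. The only pair of nonzero cohomology modules with $j_1+j_2\le5$ is $(H^1N_1,H^3N_0)$. By (C2), \eqref{defect} and \eqref{Kvan}, $R^i(B)$ lies in level $2$. But $d=p+1>2$.

\emph{(ii) $B=I^{(1)}\otimes I^{(1)}$ or $I^{(1)}\otimes I^{(1)}\otimes I$, and $i=1,2$.} By \eqref{Kvan} and \eqref{conn}, only $S=\{1,2\}$ can contribute to $R^i(B)$. The cohomology of $C(N_1,N_1)$ starts in degree $1$, and in degrees $\le2$ it lies in level $2$ by (C2). Also $R^0(Q)=\II(V)$ and $R^1(Q)=0$. So $R^i(B)$ lies in level $2$ when $d=2p$, and in levels of the form $2+p^s$ when $d=2p+1$.

\emph{(iii) $p=2$, $B=I^{(2)}$ or $I^{(2)}\otimes I$, and $i=1,2$.} Now $H^iC_B=0$ by \eqref{conn}, so $R^i(B)$ is a quotient of $H^iK_B$. By Lemma \ref{one}, it again lies in level $2$ when $d=2p$, and in levels $2+p^s$ when $d=2p+1$.

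We have $2p\ne2$, and $2p-1$ is not a power of $p$. So level $d$ does not occur in cases (ii) and (iii).
\end{proof}

\section{Extensions in large degree}

Since $\gamma_G$ is always bijective, $G\mapsto R^0(G)$ is exact on $\PP$. Hence $G\mapsto R^1(G)$ is left exact. By Lemma \ref{edge}, condition (a) of Theorem \ref{crit} means that $R^1(G)=0$. This condition therefore passes to subfunctors and to extensions. We need two more lemmas about it.

\begin{lem}\label{weight}
If $R^1(G)=0$, then $R^1(G_\mu)=0$ for every $\mu\in\mathbb N^t$.
\end{lem}

\begin{proof}
Let $M=\Gamma^\lambda(L)$ and $x\in\Ext^1_\U(M,G_\mu(L))$. Let $\epsilon:G_\mu\otimes\Gamma^\mu\to G$ be the counit of \eqref{adj}. By hypothesis the class
\[
y=\epsilon_*\big(x\otimes\Gamma^\mu(L)\big)\in\Ext^1_\U(M\otimes\Gamma^\mu(L),G(L))
\]
is zero. Take $W=k^t$, with basis $(w_j)$, and put $w^\mu=\bigotimes_jw_j^{\otimes\mu_j}\in\Gamma^\mu(W)$. Pull back $T_Wy$ along the morphism
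\[
M\to T_WM\otimes\Gamma^\mu(L\oplus W),\qquad z\mapsto z\otimes w^\mu,
\]
where $M=T_0M\subset T_WM$. By naturality of $T_0\to T_W$, the result is the pushforward of $x$ along
\[
G_\mu(L)\subset G_\mu(L\oplus W)\xrightarrow{\epsilon(-\otimes w^\mu)}G(L\oplus W).
\]
This map is the inclusion of the direct summand of weight $\mu$. So $x=0$.
\end{proof}

\begin{lem}\label{ext}
$R^1(\Lambda^{b(1)}\otimes I^{\otimes a})=0$ for all $a,b\geq0$.
\end{lem}

\begin{proof}
For $b\le1$ this follows from Lemmas \ref{key} and \ref{finite}.

Next consider $\Lambda^{2(1)}$. By left exactness and Lemma \ref{key}(3), $R^1(\Lambda^2)=0$, and $R^1(\Lambda^{2(1)})$ lies in level $2$. In that level, the sequence $0\to\Lambda^2(\Phi L)\to\Lambda^2(L)\to\Sigma k\otimes\Phi L\to0$ yields
\[
0\to\Lambda^2V\to R^0(\Sigma k\otimes\Phi L)_2\to R^1(\Lambda^{2(1)})_2\to0.
\]
By Lemma \ref{kun}, $R^0(\Sigma k\otimes L)=R^0(\Sigma k\otimes Q)=V\otimes\II(V)$. The middle term above is thus the kernel of $V\otimes V\to R^0(\Sigma^2k)=S^2V$. It has the same dimension as $\Lambda^2V$, so $R^1(\Lambda^{2(1)})=0$.

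In general, let $b\geq2$, and embed $G=\Lambda^{b(1)}\otimes I^{\otimes a}$ in $B=(I^{(1)})^{\otimes b}\otimes I^{\otimes a}$ by antisymmetrization. We use the notation of Section \ref{tens}. By left exactness, \eqref{Kvan} and \eqref{conn}, there are injections
\[
R^1(G)\hookrightarrow R^1(B)\hookrightarrow H^1C_B\cong H^1C_B^{(2)}\hookrightarrow\bigoplus_SH^1C_S,
\]
where $S$ runs over the pairs of twisted factors. For such a pair, let $C'_S$ be the value of $C$ on $X_1$ in the two positions of $S$ and on $Q$ elsewhere. The inclusion $C_S\subset C'_S$ is a quasi-isomorphism by Lemma \ref{kun}, and the $S$-component above is induced by the projection $C_B\to C'_S$. Now $G$ lies in the subfunctor of $B$ which has $\Lambda^{2(1)}$ in the positions of $S$. On $R^1(G)$, the $S$-component therefore factors through
\[
R^1\big(\Lambda^2(\Phi L)\otimes Q^{\otimes(a+b-2)}\big)\cong R^1(\Lambda^{2(1)})\otimes R^0(Q)^{\otimes(a+b-2)}=0.
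\]
Hence $R^1(G)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Lemma \ref{ext} shows that (c) implies (a).

Assume (b), with $G\ne0$. Write $G_{(1^a)}=A^{(1)}$ as in Lemma \ref{twist}, with $0\ne A\in\PP_b$. By \eqref{adj},
\[
\Hom_\PP(\Gamma^\lambda,A)\cong\Hom_\PP(\Gamma^{\lambda(1)}\otimes I^{\otimes a},G),
\]
and this is zero whenever $\lambda$ has a part $\ge2$. So every composition factor of $A$ has highest weight $(1^b)$, that is, equals $\Lambda^b$. A surjection $A\to\Lambda^b$ gives, by \eqref{adj}, a nonzero map $G\to\Lambda^{b(1)}\otimes I^{\otimes a}$. Its kernel again satisfies (b), and (c) follows by induction on the length of $G$.

Finally, assume that (a) holds and (b) fails. As the $\Gamma^\mu$ generate $\PP$, there is a nonzero map $\Gamma^{q(1)}\to G_\mu$ for some $q\ge2$ and some $\mu$. Choose the pair $(q,\mu)$ with $q$ minimal. The image of the map is $A^{(1)}$, where $A$ is a nonzero quotient of $\Gamma^q$. By Lemma \ref{weight}, $R^1(A^{(1)})=0$.

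For $1\le j\le q-2$, the functor $(A_{(j)})^{(1)}$ is a quotient of $(\Gamma^{q-j})^{(1)}$ and embeds in $G_{(\mu,pj)}$. It is zero by minimality of $q$. If $q\ge3$, it follows that every weight of $A$ has a single nonzero part. Then $A$ is additive, hence a sum of copies of some $I^{(r)}$ with $r\ge1$. If $q=2$, then either $A=\Gamma^2$, or $p=2$ and $A=I^{(1)}$.

So $R^1$ vanishes on $\Gamma^{2(1)}$, or on some $I^{(r)}$ with $r\ge2$. The second case contradicts Lemma \ref{one}. In the first case $c^1_{\Lambda^2,\Gamma^{2(1)}}$ would be surjective. But its source is zero for degree reasons, and its target contains the nonzero class of \eqref{theta}.
\end{proof}

We end by showing that no positive cohomological degree is preserved for all $d$. By a theorem of Totaro \cite{Tot97}, the global dimension of $\PP_n$ is $g(n)=2(n-\alpha_p(n))$, where $\alpha_p(n)$ is the sum of the digits of $n$ in base $p$. It tends to infinity with $n$.

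\begin{pro}\label{every}
Let $d\ge2p+2$ and $1\le i\le1+g(d-2p-2)$. Then $c^i_{E,G}$ is not surjective for some $E,G\in\PP_d$.
\end{pro}

\begin{proof}
Let $B=(I^{(1)})^{\otimes2}\otimes I^{\otimes2}$. By Lemma \ref{key}(3) there is a nonzero class $x\in R^1(B)_{2p+2}$. Its image $f(x)$ lies in $\Ext^1_\F(\Gamma^{2p+2,V},I^{\otimes4})=R^1(Q^{\otimes4})_{2p+2}$, which is zero by Lemma \ref{kun}. Choose a nonzero class $y$ of cohomological degree $i-1$ in $\PP_{d-2p-2}$. Then $z=x\otimes\bar m(y)$ is a class of degree $i$ between two objects of $\bar m(\PP_d)$, and $f(z)=0$. By Proposition \ref{inj}, it suffices to show that $z\neq0$.

Consider $T:M\mapsto(W\mapsto T_WM)$. This is an exact monoidal functor from $\U$ to the category of functors from finite dimensional vector spaces to $\U$. The constant functor $M=T_0M$ and the functor $f(M)=(TM)^0$ are natural retracts of $TM$. If $z$ were zero, then $Tz=Tx\otimes T\bar m(y)$ would be zero, and so would the external product of $x$ with $f\bar m(y)$. But $f\bar m(y)\ne0$ by Proposition \ref{inj}. This contradicts the K\"unneth formula for external products, which applies by Theorem \ref{fls}(1).
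\end{proof}

\end{document}
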